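\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\qed{\hfill$\blacksquare$}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\vCrit}{\mathbf{Crit}}
\newcommand{\weakc}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\erdos}{Erd\H{o}s--R\'enyi }

\begin{document}

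\title[Long-range percolation and the Erd\H{o}s--R\'enyi graph]{Critical long-range percolation on the hierarchical lattice and the discrete torus: a coupling with the Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider long-range percolation with a kernel of order $\|x-y\|^{-\alpha}$ on
(a) a ball in the $d$-dimensional hierarchical lattice, or
(b) the $d$-dimensional discrete torus.
Chatterjee, Maniyar, and Sen proved that for $0<\alpha<5d/6$, the maximal components in the critical window have the same metric scaling limit as those of the \erdos random graph.
(i) We give a short proof of their theorem, for both models and in the whole range, by coupling the maximal components with those of the \erdos random graph.
The proof uses no two-point function estimates and no universality theorem.
(ii) When $\alpha<7d/9$, the coupled components are isomorphic as graphs with high probability.
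\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the largest clusters of critical long-range percolation on the hierarchical lattice and the discrete torus, for kernels that are not summable.
We give a short proof of the theorem of Chatterjee, Maniyar, and Sen \cite{CMS} that places these models in the \erdos universality class.
We begin by recalling what this means.

Fix $\lambda\in\bR$.
Let $G^{\er}$ be the \erdos random graph on $N$ vertices with edge probability $N^{-1}+\lambda N^{-4/3}$, and let $\cC_i^{\er}$ be its $i$-th largest component.
For a component $\cC$ of a graph on $N$ vertices, let $\bar\cC$ be the metric measure space in which graph distances are multiplied by $N^{-1/3}$ and each vertex has mass $N^{-2/3}$.
Aldous \cite{Aldous} found the limit of the component sizes of $G^{\er}$.
Addario-Berry, Broutin, and Goldschmidt \cite{ABG}, and the same authors with Miermont \cite{ABGM}, showed that
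\begin{equation}\label{eqn:er}
\big(\bar\cC_i^{\er}\,;\ i\geq 1\big)\weakc\vCrit(\lambda)\ \ \text{ as }\ \ N\to\infty
\end{equation}
for a sequence $\vCrit(\lambda)$ of random compact metric measure spaces.
A model belongs to the \erdos universality class if its critical components have this limit.

For kernels of order $\|x-y\|^{-\alpha}$ with $\alpha<d$, the phase transition on the torus was located by Napolitano and Turova \cite{NT}.
Goriachkin and Turova \cite{GT} obtained Aldous's limit for the critical component sizes when $d=2$ and $\alpha=1$, by a diffusion approximation of the breadth-first walk.
The metric scaling limit was established in \cite{CMS}, for both spaces and all $\alpha<5d/6$.
That proof first bounds the two-point function in the barely subcritical regime, separately for each space.
It then derives diagrammatic estimates, and proves concentration for two susceptibilities and for the mean distance within clusters.
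These are the inputs to the universality theorem of \cite{BBSW,BBBSW}, which assembles the critical components from the barely subcritical ones.
A related strategy is used for the hypercube in \cite{BBN}.

We instead compare the model with $G^{\er}$ directly, in three steps.
\begin{enumerate}[\upshape (i)]
\item
The critical kernel is at least $c/N$ everywhere, for a constant $c>0$.
So the graph is the union of a \emph{strictly} subcritical graph $H$ and an independent \erdos graph of mean degree about $c$.
The same is true of $G^{\er}$.
\item
Exploring the large components of this union amounts to looking at the $H$-components of about $N^{2/3}$ \emph{uniformly} chosen vertices.
\item
The law of the spanning tree of each sampled component is the same in the two models, up to a relative error $o(N^{-1/3})$.
Such errors add in squares, so $N^{2/3}$ samples cannot tell the models apart.
\end{enumerate}
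The only computation is in step (iii).
It is short because the sampled vertex is uniform: to first order, the set of vertices already explored then matters only through its size.

Several ingredients are borrowed.
The use of uniform edges on top of a subcritical graph is taken from \cite{CMS}.
A strictly subcritical starting graph appears in \cite{SW,JS}, and is used in \cite{CMS} for the supercritical phase.
Subtracting a constant from the kernel is Doeblin's splitting for Markov chains.
Generating edges from a Poisson number of random marks is as in \cite{NR}.
That errors add in squares is the classical product rule for the Hellinger affinity, which Janson \cite{Janson} used to compare labeled random graphs.
Here it is applied to an exploration that forgets the positions of the vertices.

So this paper does two things:
(i) it derives the scaling limit theorems of \cite{CMS} from the \erdos case alone, and
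(ii) it strengthens them to a coupling of the components themselves.
We do not use or reprove the two-point function estimates of \cite{CMS}.

\subsection{Organization of the paper}
Section~\ref{sec:topologies} specifies the topology in \eqref{eqn:er}.
Section~\ref{sec:results} defines the models and states the results, including a coupling theorem for general kernels.
Section~\ref{sec:notation} fixes notation and records what we use about $G^{\er}$.
The coupling theorem is proved in Section~\ref{sec:coupling} and applied to the two models in Section~\ref{sec:models}.

\subsection{Relevant topologies}\label{sec:topologies}
Compact metric measure spaces are compared in the Gromov--Hausdorff--Prokhorov distance $d_{\mathrm{GHP}}$ \cite{ADH,ABGM}, and sequences of such spaces carry the product topology.
We need one elementary property.
If two metrics on a finite set differ by at most $\eps$ at every pair of points, and both are equipped with the same measure, then the two spaces are within distance $\eps$ in $d_{\mathrm{GHP}}$.

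\section{Model description and main results}\label{sec:results}
Let $V$ be a set with $N$ elements.
A \emph{kernel} is a symmetric function $\kappa:V\times V\to[0,\infty)$ that vanishes on the diagonal.
In the random graph $G(\kappa)$ on $V$, each edge $\{x,y\}$ is present with probability $1-e^{-\kappa(x,y)}$, independently of the others.
Its $i$-th largest component is $\cC_i(\kappa)$, with ties broken arbitrarily.

\subsection{Main results: hierarchical lattice and discrete torus}
Fix $d\geq 1$ and $L\geq 2$, and let $V$ be one of the following groups, with the distance $\|x-y\|$.
\begin{enumerate}[\upshape (a)]
\item
The hierarchical ball $\big((\bZ/L\bZ)^d\big)^n$, with $N=L^{nd}$.
Here $\|0\|=0$, and $\|x\|=L^i$ if $x_i$ is the last nonzero coordinate of $x=(x_1,\ldots,x_n)$.
\item
The torus $(\bZ/n\bZ)^d$, with $N=n^d$ and the distance induced by the supremum norm.
\end{enumerate}
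Fix $0<\alpha<d$ and $0<A_1\leq A_2$.
Let $J(x,y)=\rho(\|x-y\|)$, where $\rho(0)=0$ and $A_1r^{-\alpha}\leq\rho(r)\leq A_2r^{-\alpha}$ for $r\geq 1$.
As in \cite{CMS}, define $\zeta_n>0$ and the critical kernel $\kappa_\lambda$ by
\begin{equation}\label{eqn:kernel}
\sum_{y\in V}\big(1-e^{-J(0,y)/\zeta_n}\big)=1\, ,\qquad
\kappa_\lambda(x,y)=\max\bigg\{\frac{J(x,y)}{\zeta_n}+\frac{\lambda}{N^{4/3}}\, ,\ 0\bigg\}\ \text{ for }x\neq y\, .
\end{equation}
The first result is \cite[Theorems~2.3 and 2.10]{CMS}.

\begin{thm}[Scaling limit in the critical window]\label{thm:limit}
Fix $0<\alpha<5d/6$ and $\lambda\in\bR$.
In both models,
\[
\big(\bar\cC_i(\kappa_\lambda)\,;\ i\geq 1\big)\weakc\vCrit(\lambda)\ \ \text{ as }\ \ n\to\infty\, .
\]
\end{thm}

For smaller $\alpha$, the proof gives more.

\begin{thm}[Isomorphic components]\label{thm:iso}
Fix $0<\alpha<7d/9$ and $\lambda\in\bR$.
In both models, $G(\kappa_\lambda)$ can be coupled with $G^{\er}$ so that for each fixed $i$, the graphs $\cC_i(\kappa_\lambda)$ and $\cC_i^{\er}$ are isomorphic with probability tending to one.
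\end{thm}

\begin{rem}
Limits for the surplus and for the shortest and longest cycle lengths are proved in \cite[Theorems~2.6 and 2.11]{CMS} when $\alpha<2d/3$.
Theorem~\ref{thm:iso} reduces these statements to the \erdos case for all $\alpha<7d/9$.
Remark~\ref{rem:sharp} shows that $7d/9$ cannot be increased.
\qed
\end{rem}

\subsection{Main results: general kernels}
The geometry of $V$ enters only through the following condition on a sequence of kernels $\kappa$ with $N\to\infty$.

\begin{ass}\label{ass}
There are constants $\lambda\in\bR$, $\beta\in(1/6,1/3)$, $c\in(0,1/2]$, and $C<\infty$ such that the following hold for all large $N$.
\begin{enumerate}[\upshape (a)]
\item
The sum $\sum_y\kappa(x,y)$ does not depend on $x$, and equals $1+\lambda N^{-1/3}+O(N^{-2\beta})$.
\item
For all $x\in V$ and $1\leq j<N$, the $j$-th largest of the numbers $\kappa(x,y)$, $y\neq x$, lies between $c/N$ and $CN^{-\beta}j^{\beta-1}$.
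\end{enumerate}
\end{ass}

\begin{thm}[Coupling]\label{thm:coupling}
Under Condition~\ref{ass}, $G(\kappa)$ can be coupled with $G^{\er}$ so that for each fixed $i$, the following holds with probability tending to one.
The graph $\cC_i^{\er}$ is isomorphic to a spanning subgraph of $\cC_i(\kappa)$, and distances in this subgraph exceed those in $\cC_i(\kappa)$ by at most $N^{1/6}$.
If $\beta>2/9$, then with probability tending to one the subgraph is all of $\cC_i(\kappa)$.
\end{thm}

\section{Notation and limit objects}\label{sec:notation}
We abbreviate ``with probability tending to one'' to whp.
A kernel $w$ is also viewed as a matrix, with powers $w^r$, and $w(x,A):=\sum_{y\in A}w(x,y)$.
The graph $H-S$ is obtained from $H$ by deleting the vertices in $S$.

\vskip4pt
\noindent{\bf Convention about constants:}
Throughout, $N$ is large.
We write $\tO(a)$ for a quantity that is $O\big(a(\log N)^{C'}\big)$ for some constant $C'$.
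All bounds are uniform over the vertices, sets, and trees involved.
\vskip4pt

We take \eqref{eqn:er} as the definition of $\vCrit(\lambda)$; its construction is not needed.
The next theorem is the only result on critical random graphs that we use.

\begin{thm}[\cite{Aldous,ABG,ABGM}]\label{thm:er}
The convergence \eqref{eqn:er} holds.
Further, $(N^{-2/3}|\cC_i^{\er}|\,;\ i\geq 1)$ converges in distribution in $l^2$ to a sequence that is almost surely positive and strictly decreasing.
\end{thm}

\section{Proofs: general kernels}\label{sec:coupling}
In this section we prove Theorem~\ref{thm:coupling}.
Assume Condition~\ref{ass}, and put
\[
h:=\lceil(\log N)^2\rceil\, ,\qquad
T:=\lceil N^{2/3}h^4\rceil\, ,\qquad
\eta:=N^{-2\beta}+N^{-(1+\beta)/3}\, .
\]
Since $\beta>1/6$, the product $T\eta^2$ is bounded by a negative power of $N$.

Let $w(x,y):=\kappa(x,y)-c/N$ for $x\neq y$, and let $H:=G(w)$.
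The union of $H$ and an independent copy of $G(c/N)$ has the law of $G(\kappa)$.
Every row of $w$ has sum
\begin{equation}\label{eqn:m}
m=1-c+\lambda N^{-1/3}+O(N^{-2\beta})\, ,
\end{equation}
which is bounded away from $0$ and $1$.
Summing the bound in Condition~\ref{ass}(b), and using $\beta<1/3$, gives
\begin{equation}\label{eqn:w}
w(x,A)=O\big((|A|/N)^{\beta}\big)\, ,\qquad
\sum_y w(x,y)^p=O(N^{-p\beta})\ \text{ for }p\in\{3/2,\,2\}\, .
\end{equation}

The graph $G^{\er}$ corresponds to the constant kernel $-\log(1-N^{-1}-\lambda N^{-4/3})$.
This kernel satisfies Condition~\ref{ass} with the same $\lambda$ and $c$, and with every $\beta\in(1/6,1/3)$.
So everything below also applies to it, and we mark the corresponding objects with the superscript $\er$.

\subsection{The subcritical graph}

\begin{lem}\label{lem:H}
\begin{enumerate}[\upshape (a)]
\item
The component of a given vertex in $H$ has more than $h$ vertices with probability at most $N^{-2}$.
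In particular, whp all components of $H$ have at most $h$ vertices.
\item
The expected number of cycles in $H$ is $O(N^{1-3\beta})$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
If the component has more than $h$ vertices, then the first $h$ vertices in its breadth-first search have at least $h$ children in total.
This total is dominated by a Poisson variable with mean $mh$.
So the probability in (a) is at most $\exp(-(m-1-\log m)h)\leq N^{-2}$.

For (b), we use $3a_1a_2a_3\leq(a_1a_2)^{3/2}+(a_2a_3)^{3/2}+(a_3a_1)^{3/2}$ and \eqref{eqn:w} to get
\[
w^3(x,y)=\sum_{u,v}w(x,u)\,w(u,v)\,w(v,y)\leq\Big(\max_u\sum_v w(u,v)^{3/2}\Big)^2=O(N^{-3\beta})\, .
\]
The expected number of cycles is at most $\sum_{r\geq 3}\sum_x w^r(x,x)\leq N\sum_{r\geq 3}m^{r-3}\max_{x,y}w^3(x,y)$, and (b) follows.
\qed

\subsection{Sampling components of $H$}\label{sec:sampling}
Let $U_1,U_2,\ldots$ be independent uniform elements of $V$, independent of $H$.
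We call them \emph{draws}.
Let $S_t$ be the set of vertices in the $H$-components of $U_1,\ldots,U_t$, with $S_0=\emptyset$.
We number the vertices as they are found, and record an entry $Z_t$ for each draw, as follows.
\begin{itemize}
\item
If $U_t\in S_{t-1}$, then $Z_t$ is the number already given to $U_t$.
\item
Otherwise, search the $H$-component of $U_t$ breadth-first from $U_t$, listing the children of each vertex in uniformly random order.
Give its vertices the numbers $|S_{t-1}|+1,\ldots,|S_t|$ in the order found.
Then $Z_t$ is the search tree, viewed as an unlabeled plane tree.
\end{itemize}
Thus $Z_1,\ldots,Z_t$ determine $|S_t|$, the number of each draw, and the edges of the search trees as pairs of numbers.
The positions of the vertices in $V$ are not recorded.

\begin{prop}\label{prop:sampling}
The total variation distance between the laws of $(Z_t\,;\ t\leq T)$ and $(Z_t^{\er}\,;\ t\leq T)$ tends to zero.
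\end{prop}

We first compute the law of one entry.
Let $U$ be uniform on $V$ and independent of $H$.
For $S\subseteq V$ and a plane tree $\vt$, let $P_S(\vt)$ be the probability that $U\notin S$ and the search tree of $U$ in $H-S$ is $\vt$.
If $\vt$ has $k$ vertices, with $k_1,\ldots,k_k$ children respectively, put
\[
\pi_m(\vt):=e^{-mk}m^{k-1}\Big/\prod_{i=1}^k k_i!\, .
\]
This is the probability of $\vt$ for a branching process with Poisson$(m)$ offspring.

\begin{lem}\label{lem:one}
Suppose $|S|\leq Th$ and $\vt$ has $k\leq h$ vertices.
Then, with $s:=|S|/N$,
\[
P_S(\vt)=\pi_m(\vt)\big(1-(1-m)ks+\tO(\eta)\big)\, .
\]
\end{lem}

\noindent{\bf Proof:}
Label $\vt$ by $1,\ldots,k$ in breadth-first order.
Let $D_i$ be the set of labels that have been found when the search turns to $i$.
Fix distinct $\phi_1,\ldots,\phi_k\in V\setminus S$.
At $\phi_i$, the search tests the pairs joining $\phi_i$ to the vertices outside $S\cup\phi(D_i)$, and no pair is tested twice.
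So the probability that $U=\phi_1$, and that the search produces $\vt$ with each $i$ placed at $\phi_i$, is
\begin{equation}\label{eqn:exact}
\frac1N\prod_{i=1}^k\bigg[\frac{\exp\big(-m+w(\phi_i,S)+w(\phi_i,\phi(D_i))\big)}{k_i!}\prod_{j\text{ child of }i}\big(e^{w(\phi_i,\phi_j)}-1\big)\bigg]\, .
\end{equation}
Let $Q:=w/m$, a symmetric stochastic matrix, and put
\[
X:=\sum_i w(\phi_i,S)\, ,\qquad W:=\sum_{i,j}w(\phi_i,\phi_j)\, .
\]
No child of $i$ lies in $D_i$, and $u\leq e^u-1\leq ue^u$.
Hence \eqref{eqn:exact} equals
\[
\pi_m(\vt)\,e^{X+Y}\cdot\frac1N\prod_{\{i,j\}\text{ edge of }\vt}Q(\phi_i,\phi_j)
\qquad\text{for some }Y=Y(\phi)\in[0,W]\, .
\]
Now let $\phi$ be random: $\phi_1$ is uniform on $V$, and each child is placed by an independent $Q$-step from its parent.
Let $\cA$ be the event that the $\phi_i$ are distinct and avoid $S$.
Summing over the placements gives
\begin{equation}\label{eqn:chain}
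P_S(\vt)=\pi_m(\vt)\,\E\big[\ind_{\cA}\,e^{X+Y}\big]\, .
\end{equation}

By \eqref{eqn:w}, and since $s=\tO(N^{-1/3})$,
\[
\delta:=\max_x Q(x,S)=\tO(N^{-\beta/3})\, ,\qquad
\eps:=\max_x\sum_y Q(x,y)^2=O(N^{-2\beta})\, .
\]
In particular $s\delta+\eps=\tO(\eta)$.
For every $r\geq 1$ we have $Q^r(x,S)\leq\delta$ and $Q^r(x,x)\leq\eps$.
The second bound holds because $Q(x,x)=0$, while all entries of $Q^2$ are at most $\eps$ by the Cauchy--Schwarz inequality.

As $Q$ is symmetric, each $\phi_i$ is uniform on $V$, and $\pr(\phi_i=x,\,\phi_j=y)=Q^r(x,y)/N$ when $i$ and $j$ are at distance $r$ in $\vt$.
Therefore, for $i\neq j$,
\[
\pr(\phi_i\in S,\ \phi_j\in S)\leq s\delta\, ,\qquad
\pr(\phi_i=\phi_j)\leq\eps\, ,\qquad
\E\,Q(\phi_i,\phi_j)\leq\eps\, .
\]
These bounds and the Bonferroni inequalities give
\[
\pr(\cA^c)=ks+\tO(\eta)\, ,\qquad \E X=mks\, ,\qquad \E W=\tO(\eta)\, .
\]
For every $\phi$, we have $X\leq k\delta=o(1)$ and $W\leq k^2\sqrt{\eps}=o(1)$.
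So
\[
\ind_{\cA}\,e^{X+Y}=\ind_{\cA}+X+O\big(X\ind_{\cA^c}+X^2+W\big)\, .
\]
The error term has expectation at most a constant times $k\delta\big(\pr(\cA^c)+\E X\big)+\E W=\tO(\eta)$.
Thus the expectation in \eqref{eqn:chain} is $1-ks+mks+\tO(\eta)$.
\qed

\vskip5pt
\noindent{\bf Proof of Proposition~\ref{prop:sampling}:}
Call an entry \emph{small} if it is a number or a tree with at most $h$ vertices.
Fix $t<T$ and a sequence $z_1,\ldots,z_t$ of small entries that has positive probability in both models.
Let $p$ and $p^{\er}$ be the conditional laws of the next entry.

The sequence determines $|S_t|$, and $|S_t|\leq Th$.
Each number $j\leq|S_t|$ has probability $1/N$ under both $p$ and $p^{\er}$.
The first $t$ draws reveal nothing about pairs within $V\setminus S_t$.
So $p(\vt)$ is an average of $P_S(\vt)$ over sets $S$ of size $|S_t|$, and likewise for $p^{\er}(\vt)$.
By \eqref{eqn:m}, $m-m^{\er}=O(\eta)$, so $\pi_m(\vt)=(1+\tO(\eta))\,\pi_{m^{\er}}(\vt)$ for small $\vt$.
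Since $ks=o(1)$ in Lemma~\ref{lem:one}, we conclude that
\[
p(z)=\big(1+\tO(\eta)\big)\,p^{\er}(z)\qquad\text{for every small }z\, .
\]
By Lemma~\ref{lem:H}(a), both laws give mass at least $1-N^{-2}$ to the small entries.
Summing over small $z$,
\[
\sum_z\sqrt{p(z)\,p^{\er}(z)}
=\sum_z\frac{p(z)+p^{\er}(z)}{2}-\frac12\sum_z\Big(\sqrt{p(z)}-\sqrt{p^{\er}(z)}\Big)^2
\geq 1-\tO(\eta^2)\, .
\]
Let $\mu$ and $\mu^{\er}$ be the two laws in the proposition.
Summing out $z_T,\ldots,z_1$ in turn, over small entries only, we get
\[
B:=\sum_{z_1,\ldots,z_T}\sqrt{\mu(z_1,\ldots,z_T)\,\mu^{\er}(z_1,\ldots,z_T)}\ \geq\ \big(1-\tO(\eta^2)\big)^T\longrightarrow 1\, .
\]
The total variation distance is at most $\sqrt{1-B^2}$, by the Cauchy--Schwarz inequality.
\qed

\subsection{Adding the uniform edges}\label{sec:adding}
We now use the same draws to generate $G(c/N)$.
Let $\xi_1,\ldots,\xi_N$ be independent Poisson$(c)$ variables, independent of everything in Section~\ref{sec:sampling}.
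The draws are used in order, each one numbering new vertices as before.
The construction runs in rounds $r=1,2,\ldots$, and round $r$ has two parts.
\begin{enumerate}[\upshape (i)]
\item
Make one draw, and call it the \emph{root} $R_r$.
\item
While some numbered vertex is unprocessed, process the one with the smallest number $j$.
This means: make $\xi_j$ draws, and join vertex $j$ to each drawn vertex whose number exceeds $j$.
\end{enumerate}
Almost surely every vertex is eventually processed.
Let $G$ be the union of $H$ and the edges created in (ii).

\begin{lem}\label{lem:G}
The graph $G$ has the law of $G(\kappa)$.
The roots are independent and uniform on $V$, and independent of $G$.
The vertices numbered in the first $r$ rounds are exactly those in the $G$-components of $R_1,\ldots,R_r$.
\end{lem}

\noindent{\bf Proof:}
Whether a draw is a root is decided before it is made.
So we may generate the roots in advance, independently of $H$, and use fresh uniform vertices for the other draws.
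Condition on $H$ and on all the roots.
Given the past, the $\xi_j$ draws made for vertex $j$ hit the elements of $V$ independently, each with probability $1-e^{-c/N}$.
They create an edge from vertex $j$ to each hit vertex other than vertices $1,\ldots,j$.
Each pair is therefore decided exactly once, when the first of its endpoints is processed.
Hence the created edges form a copy of $G(c/N)$ that is independent of $H$ and the roots.

Every vertex numbered in round $r$ is connected to $R_r$ in $G$.
When the round ends, no edge of $G$ created so far leaves the numbered set, nor does any edge of $H$.
All numbered vertices have been processed, so no later edge touches them.
This proves the last claim.
\qed

\subsection{Proof of Theorem~\ref{thm:coupling}}\label{sec:proof}
By Proposition~\ref{prop:sampling}, the two sampling procedures can be coupled so that whp $Z_t=Z_t^{\er}$ for all $t\leq T$.
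Construct $G$ and $G^{\er}$ as in Section~\ref{sec:adding}, using the same variables $\xi_j$ for both.
Let $M:=\lceil N^{1/3}h^2\rceil$.
Let $F$ be the graph on the numbers given out in the first $M$ rounds, whose edges are those of the search trees and those created in (ii).

We first show that $F=F^{\er}$ whp.
By Lemma~\ref{lem:G} and Theorem~\ref{thm:er},
\[
\E\big(\,|V(F^{\er})|\ \big|\ G^{\er}\big)\leq\frac MN\sum_i|\cC_i^{\er}|^2=O_P(N^{2/3}h^2)\, .
\]
So whp $F^{\er}$ has at most $N^{2/3}h^3$ vertices.
In that case its construction uses at most $M+\sum_{j\leq N^{2/3}h^3}\xi_j$ draws, which is at most $T$ whp by Markov's inequality.
The construction of $F$ reads only the entries $Z_t$ and the variables $\xi_j$, and follows the same rule in both models.
Hence whp $F=F^{\er}$, and only the first $T$ draws are used.

Next we locate the maximal components in $F$.
A component of $G$ or $G^{\er}$ with at least $N^{2/3}/h$ vertices misses all of the first $M$ roots with probability at most
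\[
\big(1-N^{-1/3}/h\big)^M\leq e^{-h}=o(1/N)\, .
\]
So whp the components of at least this size in $G$, in $F$, and in $G^{\er}$ correspond one to one, with equal sizes.
Fix $i$.
By Theorem~\ref{thm:er}, whp $|\cC_1^{\er}|>\cdots>|\cC_{i+1}^{\er}|\geq N^{2/3}/h$.
Hence whp the $i$-th largest component $F_i$ of $F$ is a spanning subgraph of both $\cC_i(\kappa)$ and $\cC_i^{\er}$, once vertices are identified with their numbers.

It remains to account for the edges of $\cC_i(\kappa)$ that are missing from $F_i$.
These are edges of $H$ outside the search trees, so they lie in components of $H$ that contain a cycle.
Let $K$ be the number of $t\leq T$ for which the $H$-component of $U_t$ contains a cycle and has at most $h$ vertices.
By Lemma~\ref{lem:H}(b),
\[
\E K\leq T\cdot\frac hN\cdot O(N^{1-3\beta})=\tO(N^{2/3-3\beta})\, .
\]
By Lemma~\ref{lem:H}(a), whp all missing edges lie in at most $K$ components of $H$, each with at most $h$ vertices.

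If $\beta>2/9$, then $K=0$ whp, and so $\cC_i(\kappa)=F_i$ whp.
This applies to $G^{\er}$, for which we may take $\beta=1/4$.
Thus $\cC_i^{\er}=F_i$ whp.
For general $\beta$, a shortest path in $\cC_i(\kappa)$ uses at most $Kh$ missing edges.
Each of them can be replaced by a path of length at most $h$ in a search tree.
So distances in $F_i$ exceed those in $\cC_i(\kappa)$ by at most $Kh^2$.
Since $2/3-3\beta<1/6$, this is at most $N^{1/6}$ whp.
\qed

\section{Proofs: hierarchical lattice and discrete torus}\label{sec:models}

\noindent{\bf Proof of Theorems~\ref{thm:limit} and \ref{thm:iso}:}
We check Condition~\ref{ass} for $\kappa_\lambda$.
Write $a:=\alpha/d$.
Since $a<5/6$, we can choose $\beta\in(1/6,1/3)$ with $\beta\leq 1-a$.
If $a<7/9$, we choose $\beta>2/9$.

In both models, distinct points are at distance between $1$ and $N^{1/d}$, and a ball of radius $r\geq 1$ has at most $(3r)^d$ points.
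So the $j$-th largest of the numbers $J(x,y)$, $y\neq x$, lies between $A_1N^{-a}$ and $3^{\alpha}A_2j^{-a}$.
The definition of $\zeta_n$ then gives
\[
\zeta_n\leq\sum_y J(0,y)=O(N^{1-a})
\qquad\text{and}\qquad
1-\exp\big(-A_1N^{-a}/\zeta_n\big)\leq\frac1{N-1}\, .
\]
Thus $\zeta_n$ is of exact order $N^{1-a}$.
The $j$-th largest entry in a row of $J/\zeta_n$ is therefore at least a constant times $N^{-1}$, and at most a constant times $N^{-1}(N/j)^a\leq N^{-\beta}j^{\beta-1}$.
Adding $\lambda N^{-4/3}$ only changes the constants, so Condition~\ref{ass}(b) holds.

The row sums of $\kappa_\lambda$ are equal by translation invariance.
Since $0\leq u-(1-e^{-u})\leq u^2$, we get from \eqref{eqn:kernel} that
\[
0\leq\sum_y\frac{J(0,y)}{\zeta_n}-1\leq\sum_y\Big(\frac{J(0,y)}{\zeta_n}\Big)^2=O(N^{-2\beta})\, .
\]
The term $\lambda N^{-4/3}$ adds $\lambda N^{-1/3}+O(N^{-4/3})$ to each row sum, so Condition~\ref{ass}(a) holds.

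Theorem~\ref{thm:iso} is now the last assertion of Theorem~\ref{thm:coupling}.
Its first assertion, with the property in Section~\ref{sec:topologies}, shows that for each fixed $i$,
\[
d_{\mathrm{GHP}}\big(\bar\cC_i(\kappa_\lambda),\,\bar\cC_i^{\er}\big)\leq N^{-1/3}\cdot N^{1/6}\qquad\text{whp.}
\]
One coupling serves for all $i$, so Theorem~\ref{thm:limit} follows from \eqref{eqn:er}.
\qed

\begin{rem}\label{rem:sharp}
If $7d/9<\alpha<5d/6$, then whp $\cC_i(\kappa_\lambda)$ contains a triangle.
To see this, take $\beta=1-\alpha/d$, and fix distinct points $0,u,v$ whose distances stay bounded as $n\to\infty$.
Each of the three pairs has weight $w$ of order $N^{-\beta}$.
When $|S_{t-1}|\leq N/6$, at least half of the translates of $\{0,u,v\}$ avoid $S_{t-1}$.
So given the past, $U_t$ is new and lies on a triangle of $H$ with probability at least a constant times $N^{-3\beta}$.
Since $3\beta<2/3$ and $|S_T|\leq Th$ whp, a union bound shows that whp every run of at least $N^{2/3}/h^2$ consecutive draws among the first $T$ contains such a draw.
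By Section~\ref{sec:proof}, the round that finds $\cC_i(\kappa_\lambda)$ is such a run whp, because each draw numbers at most $h$ vertices.

Together with Theorem~\ref{thm:iso}, this shows that the threshold for short cycles in the maximal components, asked for in \cite[Open Problem~2.7]{CMS}, can only be $7d/9$.
We make no claim for $\alpha=7d/9$ or for $\alpha\geq 5d/6$.
In the whole graph on the torus, short cycles are numerous already for $\alpha>2d/3$; see \cite{NT,Yao}.
\qed
\end{rem}

\end{document}
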